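\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\wZ}{\widetilde{\Z}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\bj}{\boldsymbol{j}}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bz}{\boldsymbol{z}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Cub}{Cub}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\pr}{pr}
\newcommand{\id}{\mathrm{id}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
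\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\title[Adams operations on the complex of cubes]{A closed formula for Adams
operations on the complex of cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Adams operations, exact cubes, symmetric powers, algebraic K-theory}

\begin{document}

\begin{abstract}
We give a closed formula for a chain endomorphism $\Psi^k$, $k\geq 1$, of the
complex of cubes of vector bundles on an arbitrary scheme. It has integer
coefficients and commutes with pull-backs. We compare its effect on rational
homology with the Adams operation of Gillet and Soul\'e. This gives a short
proof of Feliu's theorem for regular noetherian schemes, in which neither
Koszul complexes nor transgressions appear.
\end{abstract}
\maketitle

\section*{Introduction}

Let $X$ be a scheme. The exact cubes of vector bundles on $X$ give rise to a
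normalized chain complex $NC_*(X)$, and a theorem of McCarthy \cite{McCarthy}
identifies its rational homology with $K_*(X)\otimes\Q$. One may therefore ask
for formulas on cubes that represent the Adams operations.

On the $K$-groups themselves, $\lambda$-operations and Adams operations have
many constructions. Kratzer \cite{Kratzer} and Hiller \cite{Hiller}, following
Quillen, obtained them for rings from the representations of $GL_N$. Gillet and
Soul\'e \cite{GS} carried out this method for simplicial sheaves. Grayson
\cite{Grayson89,Grayson92} gave simplicial formulas, and Riou \cite{Riou} used
$\mathbb{A}^1$-homotopy theory. Harris, K\"ock and Taelman \cite{HKT} worked
with binary complexes, and Barwick, Glasman, Mathew and Nikolaus \cite{BGMN}
with polynomial functors. Several of these operations are compared by K\"ock
and Zanchetta in \cite{KZ}.

The only construction on cubes that we know of is that of Feliu \cite{Feliu},
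with its variant in \cite{FeliuArith}. She defines a natural chain morphism
from $NC_*(X)$ to a larger complex $NC^{\widetilde\square}_*(X)$, made of cubes
on the products of $X$ with affine spaces. Her main theorem states that it
induces the operations of Gillet and Soul\'e when $X$ is regular, noetherian
and of finite Krull dimension. The construction replaces a cube by cubes with
canonical kernels, transgresses these to split cubes as in \cite{BW}, applies
Koszul complexes, and returns to cubes through two auxiliary complexes. The
induced map is then identified by the uniqueness theorem of \cite{FeliuUniq}.

Our purpose is to show that these steps can be replaced by a single formula:
$$
E\longmapsto \sum_{\substack{k_1+\dots+k_r=k\\ k_s\geq 1}}(-1)^{r-1}k_1
\sum_{\bz}\sgn(\bz)\,C_{\bz}(E).
$$
Here $E$ is an $n$-cube, with central vertex $V$. Each set of directions of $E$
defines a filtration of $S^{k_1}V\otimes\dots\otimes S^{k_r}V$. The index $\bz$
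consists of a flag $A_1\subset\dots\subset A_n$ of sets of directions together
with one step in each of the $n$ corresponding filtrations, and $C_{\bz}(E)$ is
the $n$-cube cut out by these steps.

The formula defines a natural endomorphism of $NC_*(X)$ for every scheme $X$
({\bf Corollary \ref{endo}}). It is also functorial for isomorphisms of cubes,
so it can be evaluated on the classifying space of $GL_N$. This lets us compare
it directly with the definition of Gillet and Soul\'e, for all noetherian
schemes of finite dimension ({\bf Theorem \ref{main}}). Feliu's theorem follows
by composing with the inclusion of $NC_*(X)$ in $NC^{\widetilde\square}_*(X)$
({\bf Corollary \ref{feliu}}).

Several ingredients are borrowed. The coefficients $(-1)^{r-1}k_1$ and the
identity that they satisfy come from the noncommutative power sums of Gelfand,
Krob, Lascoux, Leclerc, Retakh and Thibon \cite{NSym}. Filtering the powers of
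an extension is classical, and underlies \cite{Grayson89}. The normalized
complex, and the device of cutting a filtration into cubes whose faces
telescope, are found in \cite{Feliu}. The signed sum over flags is the usual
triangulation of a cube. Testing an operation on $BGL_N$ is the method of
\cite{Kratzer,Hiller,FeliuUniq}. What we add is the use of nested sets of
directions and of lexicographic filtrations, which makes all the unwanted faces
cancel or degenerate.

\medskip
The first section fixes the notation and recalls McCarthy's theorem. In the
second, after an example in low degree, we define the cubes $C_{\bz}(E)$,
compute their faces and obtain the morphism $\Psi^k$. This part uses only
linear algebra. The third section determines the induced map on rational
$K$-theory.

\section{The complex of cubes}

\subsection{Multi-indices and compositions}
Put $[n]=\{1,\dots,n\}$. Families of integers indexed by a finite totally
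ordered set are ordered lexicographically: $y\prec z$ means that $y$ is smaller
than $z$ at the first place where they differ.

A \emph{composition} of $k$ is a sequence $\bk=(k_1,\dots,k_r)$ of positive
integers with sum $k$, and we write $\bk\models k$. For $k\geq1$ we set
$$\varepsilon(\bk)=(-1)^{r-1}k_1.$$
If $\ba$ is a sequence of non-negative integers, $\bar\ba$ is the composition,
possibly empty, which remains when its zeros are deleted.

\begin{lemma}[cf. \cite{NSym}]\label{newton}
Let $k\geq 1$.
\begin{enumerate}[(i)]
\item For any function $\Gamma$ from pairs of compositions to an abelian group,
$$
\sum_{\bk\models k}\varepsilon(\bk)\sum_{\ba+\bb=\bk}\Gamma(\bar\ba,\bar\bb)
=\sum_{\bk\models k}\varepsilon(\bk)
\big(\Gamma(\bk,\emptyset)+\Gamma(\emptyset,\bk)\big),
$$
where $\ba,\bb$ are sequences of non-negative integers, added termwise.
\item If $h_1,h_2,\dots$ are the complete symmetric functions, then
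$\sum_{\bk\models k}\varepsilon(\bk)h_{k_1}\cdots h_{k_r}$ is the $k$-th power
sum.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider the free associative ring on $S_1,S_2,\dots$, and put $S_0=1$ and
$S(t)=\sum S_mt^m$. The coefficient of $t^k$ in $P(t)=tS'(t)S(t)^{-1}$ is
$\sum_{\bk}\varepsilon(\bk)S_{k_1}\cdots S_{k_r}$. Let $\Delta$ be the ring
morphism with $\Delta S_m=\sum_{a+b=m}S_a\otimes S_b$. Then
$\Delta S=S\otimes S$, and so
$$\Delta P=t(S'\otimes S+S\otimes S')(S^{-1}\otimes S^{-1})
=P\otimes1+1\otimes P.$$
The tensor square of our ring has a basis indexed by pairs of compositions.
Extending $\Gamma$ linearly and applying it to the coefficient of $t^k$, we get
(i). For (ii), specialize $S(t)$ to $\prod_i(1-x_it)^{-1}$.
\end{proof}

\subsection{Cubes and McCarthy's theorem}
Let $\cP$ be a small exact category. We always keep a single zero object. An
\emph{$n$-cube} is a functor $E\colon\{0<1<2\}^n\to\cP$, $\bj\mapsto E^{\bj}$,
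whose restriction to each line parallel to an axis is a short exact sequence.
The face $\partial_i^aE$ is the $(n-1)$-cube obtained by setting $j_i=a$. If $F$
is an $(n-1)$-cube, then $s_i^0F$ and $s_i^1F$ are the $n$-cubes which read
$F\xrightarrow{\id}F\to0$ and $0\to F\xrightarrow{\id}F$ in the $i$-th
direction. Cubes of these forms are \emph{degenerate}.

Let $\Z C_n(\cP)$ be the free abelian group on the $n$-cubes, with the zero cube
set equal to $0$. The differential is
$$d=\sum_{i=1}^n(-1)^i(\partial_i^0-\partial_i^1+\partial_i^2).$$
The degenerate cubes span a subcomplex, and $\wZ C_*(\cP)$ denotes the quotient.

Let $S_\cdot\cP$ be Waldhausen's simplicial set \cite{Waldhausen}, so that
$K_n(\cP)=\pi_{n+1}S_\cdot\cP$. There is a chain morphism
$\Cub\colon\Z S_*\cP[-1]\to\wZ C_*(\cP)$, natural for exact functors, which
sends a $1$-simplex, that is, an object of $\cP$, to the same object seen as a
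$0$-cube. We use the following result of \cite{McCarthy}, which is recalled in
this form in \cite[\S1.1]{FeliuArith}.

\begin{theorem}[McCarthy]\label{mccarthy}
For all $n\geq0$, the Hurewicz map followed by $\Cub$ is an isomorphism
$K_n(\cP)\otimes\Q\cong H_n(\wZ C_*(\cP),\Q)$.
\end{theorem}

\subsection{Normalization}
As in \cite{Feliu}, the \emph{normalized complex} is the subcomplex of
$\Z C_*(\cP)$ given by
$NC_n(\cP)=\bigcap_{i=1}^n(\ker\partial_i^0\cap\ker\partial_i^2)$.

\begin{lemma}\label{normalized}
The projection $NC_*(\cP)\to\wZ C_*(\cP)$ is an isomorphism. Its inverse is
induced in degree $n$ by
$\prod_{i=1}^n(1-s_i^0\partial_i^0-s_i^1\partial_i^2)$.
\end{lemma}
\begin{proof}
We have $\partial_i^0s_i^0=\partial_i^2s_i^1=\id$ and
$\partial_i^2s_i^0=\partial_i^0s_i^1=0$. Hence
$e_i=s_i^0\partial_i^0+s_i^1\partial_i^2$ is an idempotent with image
$\im s_i^0+\im s_i^1$ and kernel $\ker\partial_i^0\cap\ker\partial_i^2$. The
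$e_i$ act in different directions, so they commute. Thus $\prod(1-e_i)$ is a
projector onto $NC_n(\cP)$ whose kernel is spanned by the degenerate cubes.
\end{proof}

\subsection{Vector bundles}\label{bundles}
To make pull-back strictly functorial we use the customary device of big vector
bundles (cf. \cite[Appendix C]{FS}). An object of $\cP(X)$ assigns a finitely
generated projective $R$-module to each morphism $\operatorname{Spec}R\to X$,
with $R$ in a fixed universe, together with transitive base change
isomorphisms. This category is equivalent to that of locally free sheaves of
finite rank. A construction on projective modules which is compatible with
isomorphisms and base change applies termwise to $\cP(X)$, and then commutes
strictly with pull-backs. We write $NC_*(X)$ for $NC_*(\cP(X))$, and so on.

\section{Adams operations for cubes}

Up to Proposition \ref{chain}, $R$ is a commutative ring, $\cP$ is the category
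of finitely generated projective $R$-modules, $E$ is an $n$-cube in $\cP$ and
$V=E^{(1,\dots,1)}$. We denote by $S^m$ the $m$-th symmetric power, and put
$S^{\bk}V=S^{k_1}V\otimes\dots\otimes S^{k_r}V$.

\subsection{Idea of the definition}
In view of Lemma \ref{newton}(ii), a $0$-cube $V$ should be sent to
$\sum\varepsilon(\bk)S^{\bk}V$. For $k=2$ this is $2S^2V-V\otimes V$.

\medskip
\textbf{The case $n=1$, $k=2$.}
An exact sequence $V'\to V\to V''$ gives filtrations
\begin{gather*}
0\subset V'V'\subset V'V\subset S^2V,\\
0\subset V'\otimes V'\subset V'\otimes V\subset V'\otimes V+V\otimes V'
\subset V\otimes V.
\end{gather*}
Each step, together with its quotient, is a $1$-cube. We write all the mixed
quotients as $V'\otimes V''$, exchanging the factors if necessary. Let
$\Theta_{(2)}$ and $\Theta_{(1,1)}$ be the sums of these $1$-cubes. Then
\begin{align*}
d\Theta_{(2)}&=S^2V-S^2V'-S^2V''-V'\otimes V'',\\
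d\Theta_{(1,1)}&=V\otimes V-V'\otimes V'-V''\otimes V''-2\,(V'\otimes V'').
\end{align*}
The mixed terms disappear from the differential of
$2\Theta_{(2)}-\Theta_{(1,1)}$. This is an instance of Lemma \ref{newton}(i).

\medskip
\textbf{The general case.}
We shall filter $S^{\bk}V$ using one direction of $E$, then using two, and so
on up to $n$. On a graded piece of any later filtration the first filtration is
trivial, and such a piece contributes only degenerate faces. Mixed terms
therefore arise from the first filtration alone, and they cancel as they do for
$n=1$.

\subsection{Splittings}
For $A\subseteq[n]$ and $c\in\{0,2\}^A$, let $E^c$ be the vertex of $E$ whose
index is $c$ on $A$ and $1$ outside $A$. For $A=\emptyset$ this is $V$, and for
$A=[n]$ these vertices are the \emph{corners}.

A \emph{splitting} $f$ of $E$ is a family of isomorphisms
$\bigoplus_eE^e\to E^{\bj}$, the sum being over the $e\in\{0,2\}^n$ with
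$e_i=j_i$ whenever $j_i\neq1$, which are the identity at the corners and turn
the arrows of $E$ into the obvious inclusions and projections. By grouping
summands, a splitting induces a splitting of every face of $E$, and also an
isomorphism
$$f_A\colon\bigoplus_{c\in\{0,2\}^A}E^c\longrightarrow V
\qquad\text{for each }A\subseteq[n].$$

\begin{lemma}\label{splitting}
The cube $E$ has a splitting. If $f$ and $f'$ are two splittings, then
$f_A^{-1}f'_A-\id$ maps $E^c$ into $\bigoplus_{c'\prec c}E^{c'}$.
\end{lemma}
\begin{proof}
For $c\in\{0,2\}^A$, let $\hat c\in\{0,1\}^n$ be $0$ where $c$ is $0$, and $1$
elsewhere. The cube provides an injection $E^{\hat c}\to V$ and a surjection
$E^{\hat c}\to E^c$. For each corner choose a section $E^e\to E^{\hat e}$, and
compose it with the arrows $E^{\hat e}\to E^{\bj}$. The resulting maps
$\bigoplus_eE^e\to E^{\bj}$ form a morphism of cubes which is the identity at
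the corners. It is an isomorphism, by the five lemma and induction on the
number of entries of $\bj$ equal to $1$.

Regard $E^{\hat c}$ as a submodule of $V$. On $E^c$, both $f_A$ and $f'_A$ are
sections of $E^{\hat c}\to E^c$, so their difference takes values in its
kernel. This kernel is the image under $f_A$ of the sum of the $E^{c'}$ with
$c'\neq c$ and $c'_i\leq c_i$ for all $i$. All these $c'$ satisfy $c'\prec c$.
\end{proof}

\subsection{The filtrations of $S^{\bk}V$}
Fix a composition $\bk=(k_1,\dots,k_r)$ of $k\geq1$. For $A\subseteq[n]$, the
pairs $(c,s)\in\{0,2\}^A\times[r]$ will be called \emph{positions}. They are
ordered by comparing \emph{first $c$}, lexicographically, \emph{and then $s$}.
Let
$$T_A=\Big\{z=(z_{c,s})\ \Big|\ z_{c,s}\in\Z_{\geq0},\
\sum_cz_{c,s}=k_s\text{ for all }s\Big\},$$
with the lexicographic order. For $z\in T_A$ put
$$S^z(E)=\bigotimes_{z_{c,s}>0}S^{z_{c,s}}(E^c),$$
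the factors being written in the order of their positions. The set
$T_\emptyset$ has the single element $\bk$, and its module is $S^{\bk}V$.

For $A\subseteq B$ and $y\in T_B$, define $y|A\in T_A$ by letting $(y|A)_{c,s}$
be the sum of the $y_{e,s}$ over all $e\in\{0,2\}^B$ which extend $c$. Since the
symmetric algebra of a direct sum is the tensor product of the symmetric
algebras, a splitting of $E$ gives isomorphisms
\begin{equation}\label{expansion}
S^z(E)\cong\bigoplus_{y\in T_B,\ y|A=z}S^y(E),\qquad z\in T_A.
\end{equation}
They are transitive with respect to $A\subseteq B\subseteq B'$. In particular,
$f_A$ induces an isomorphism $S^{\bk}V\cong\bigoplus_{z\in T_A}S^z(E)$.

\begin{lemma}\label{filtration}
For $z\in T_A$, the submodule $F^z=\bigoplus_{z'\succeq z}S^{z'}(E)$ of
$S^{\bk}V$ and the projection $\pr^z\colon F^z\to S^z(E)$ are independent of the
splitting.
\end{lemma}
\begin{proof}
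Apply $f_A^{-1}f'_A$ to each factor of a product of vectors in $S^z(E)$, and
expand. By Lemma \ref{splitting}, we get the original product plus terms in
which some factors have moved to earlier positions. In such a term, the earliest
position involved in a move gains factors and loses none, so the term lies in
some $S^{z'}(E)$ with $z'\succ z$. Hence a change of splitting preserves the
filtration and is the identity on its graded pieces.
\end{proof}

\subsection{Definition of the cubes $C_{\bz}(E)$}
A \emph{marked flag} $\bz=(z_1,\dots,z_l)$ of length $l$ consists of subsets
$\emptyset\neq A_1\subsetneq\dots\subsetneq A_l\subseteq[n]$ and of elements
$z_m\in T_{A_m}$. No compatibility between the $z_m$ is required. We put
$A_0=\emptyset$ and $z_0=\bk$.

For $\bj\in\{0,1,2\}^l$, let $Z^{\bj}$ be the set of those $y\in T_{[n]}$ which
satisfy, for $m=1,\dots,l$,
\begin{equation}\label{conditions}
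y|A_m\succ z_m\ \text{ if }j_m=0,\qquad
y|A_m\succeq z_m\ \text{ if }j_m=1,\qquad
y|A_m=z_m\ \text{ if }j_m=2.
\end{equation}
The middle condition is the exclusive disjunction of the other two. Therefore
the modules $P^{\bj}=\bigoplus_{y\in Z^{\bj}}S^y(E)$, with the inclusions and
projections, form an $l$-cube $P$. Let $p(\bj)$ be the largest $m$ with $j_m=2$,
or $0$ if there is none.

\begin{definition}\label{cubes}
Choose a splitting of $E$. By \eqref{expansion}, it identifies $P^{\bj}$ with a
direct summand
$$C_{\bz}(E)^{\bj}\subseteq S^{z_{p(\bj)}}(E).$$
The $l$-cube $C_{\bz}(E)$ has these submodules as vertices, and its arrows are
transported from $P$.
\end{definition}

Each vertex is thus an actual submodule of a specified module. For this reason
the identities below are equalities of cubes, and not merely isomorphisms.

\begin{lemma}\label{independent}
The cube $C_{\bz}(E)$ is independent of the splitting. It is compatible with
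isomorphisms of cubes and with base change.
\end{lemma}
\begin{proof}
By Lemma \ref{filtration}, the submodule
$$M^{\bj}=\bigcap_{j_m=0}\ker\pr^{z_m}\ \cap\ \bigcap_{j_m\neq0}F^{z_m}
\ \subseteq\ S^{\bk}V$$
is independent of the splitting. It is the sum of the $S^y(E)$ for which $y$
satisfies \eqref{conditions} with $=$ weakened to $\succeq$. The projections
$M^{\bj}\to P^{\bj}$ are surjective, and the arrows of $P$ are induced by the
inclusions among the $M^{\bj}$. So it suffices to show that the composite
$M^{\bj}\to P^{\bj}\to S^{z_p}(E)$, where $p=p(\bj)$, is independent of the
splitting.

If $Z^{\bj}$ is empty, this composite is zero. Otherwise $z_p|A_m=z_m$ whenever
$j_m=2$, so the equation $y|A_p=z_p$ implies all the equations in
\eqref{conditions}. The composite is then the restriction of $\pr^{z_p}$, and
Lemma \ref{filtration} applies. The last assertion follows because isomorphisms
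and base change carry splittings to splittings.
\end{proof}

A marked flag of length $n$ determines a permutation $\pi$ of $[n]$ by
$A_m=\{\pi(1),\dots,\pi(m)\}$. We put $\sgn(\bz)=\sgn(\pi)$ and
\begin{equation}\label{theta}
\Theta_{\bk}(E)=\sum_{\bz\text{ of length }n}\sgn(\bz)\,C_{\bz}(E)
\ \in\ \Z C_n(\cP).
\end{equation}
This vanishes on the zero cube. For $n=0$ it is $\Theta_{\bk}(V)=S^{\bk}V$.

\subsection{Faces of the cubes $C_{\bz}(E)$}
Let $n\geq1$ and fix a splitting of $E$. The directions of a face
$\partial_i^aE$ are identified with $[n]\setminus\{i\}$ in increasing order.

\begin{lemma}\label{faces01}
We have $(\partial_m^1-\partial_m^0)\Theta_{\bk}(E)=0$ for $m<n$, and
$$(\partial_n^1-\partial_n^0)\Theta_{\bk}(E)
=\sum_{i=1}^n(-1)^{n-i}\Theta_{\bk}(\partial_i^1E).$$
\end{lemma}
\begin{proof}
Fix $\pi$ and all the entries of $\bz$ except $z_m$. Let $\bz'$ be the marked
flag obtained by omitting $A_m$ and $z_m$. On the faces $j_m=0$ and $j_m=1$ we
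have $p(\bj)\neq m$, so the ambient modules in Definition \ref{cubes} do not
depend on $z_m$. By \eqref{conditions}, the face $\partial_m^0$ for a given
$z_m$ equals the face $\partial_m^1$ for its successor in $T_{A_m}$. For the
largest $z_m$ the face $\partial_m^0$ is zero, and for the smallest $z_m$ the
face $\partial_m^1$ is $C_{\bz'}(E)$. Hence
$$\sum_{z_m}(\partial_m^1-\partial_m^0)C_{\bz}(E)=C_{\bz'}(E).$$

If $m<n$, each $\bz'$ arises from exactly two permutations. They differ by the
exchange of $\pi(m)$ and $\pi(m+1)$, so their contributions cancel.

If $m=n$, put $i=\pi(n)$. Then $\bz'$ is a marked flag of length $n-1$ in
$[n]\setminus\{i\}$, and $\sgn(\pi)=(-1)^{n-i}\sgn(\bz')$. The conditions
\eqref{conditions} for $\bz'$ involve only $y|A_{n-1}$. Grouping the summands
according to $y|A_{n-1}$ and using the transitivity of \eqref{expansion}, we
find that $C_{\bz'}(E)$ is the cube $C_{\bz'}(\partial_i^1E)$, computed with the
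induced splitting.
\end{proof}

\begin{lemma}\label{degenerate}
For $m>1$ the cube $\partial_m^2C_{\bz}(E)$ is degenerate. The cube
$\partial_1^2C_{\bz}(E)$ is degenerate if $z_m|A_1\neq z_1$ for some $m>1$.
\end{lemma}
\begin{proof}
Let $m>1$. On the face $j_m=2$, the index $p(\bj)$ does not depend on $j_1$, and
every $y\in Z^{\bj}$ has the same restriction $y|A_1=z_m|A_1$. According as this
restriction is greater than, equal to or smaller than $z_1$, the face reads
$F\xrightarrow{\id}F\to0$ in the first direction, reads
$0\to F\xrightarrow{\id}F$, or is zero.

Suppose now that $z_m|A_1\neq z_1$. On the face $j_1=2$, no $y\in Z^{\bj}$
satisfies $y|A_m=z_m$. So the vertices with $j_m=2$ vanish, and changing $j_m$
from $0$ to $1$ alters neither $Z^{\bj}$ nor $p(\bj)$. The face therefore reads
$F\xrightarrow{\id}F\to0$ in the direction of $j_m$.
\end{proof}

The next lemma is the reason for the order that we chose on the positions.

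\begin{lemma}\label{faces2}
There are chains $\Gamma_i(\bu,\bv)$, depending only on $E$, on $i\in[n]$ and on
the compositions $\bu,\bv$, such that for every $\bk$
$$\partial_1^2\Theta_{\bk}(E)=\sum_{i=1}^n(-1)^{i-1}
\sum_{\ba+\bb=\bk}\Gamma_i(\bar\ba,\bar\bb)\qquad\text{in }\wZ C_{n-1}(\cP).$$
They satisfy $\Gamma_i(\bk,\emptyset)=\Theta_{\bk}(\partial_i^0E)$ and
$\Gamma_i(\emptyset,\bk)=\Theta_{\bk}(\partial_i^2E)$.
\end{lemma}
\begin{proof}
Fix $A_1=\{i\}$ and $z_1\in T_{\{i\}}$. To give $z_1$ is to give a decomposition
$\bk=\ba+\bb$, where $a_s$ and $b_s$ are its entries at $(0,s)$ and $(2,s)$. For
$A\ni i$ let $T'_A=\{z\in T_A: z|A_1=z_1\}$. By Lemma \ref{degenerate}, the
marked flags starting with $z_1$ contribute $(-1)^{i-1}\Gamma$ modulo degenerate
cubes, where
$$\Gamma=\sum_{\pi'}\sgn(\pi')\sum_{z_2\in T'_{A_2},\dots,z_n\in T'_{A_n}}
\partial_1^2C_{\bz}(E)$$
and $\pi'=(\pi(2),\dots,\pi(n))$ runs over the orderings of
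$[n]\setminus\{i\}$. On the face $j_1=2$ we have $Z^{\bj}\subseteq T'_{[n]}$ and
$p(\bj)\geq1$. Thus $\Gamma$ is determined by the following data:
\begin{itemize}
\item[$\rhd$] the ordered sets $T'_A$, for $A\ni i$, and the restriction maps
between them;
\item[$\rhd$] the modules $S^z(E)$, for $z\in T'_A$, and their decompositions
\eqref{expansion}.
\end{itemize}

We claim that these data depend on $(\ba,\bb)$ only through
$(\bar\ba,\bar\bb)$. The elements of $T'_A$ are the families of non-negative
integers such that
$$\sum_{c_i=0}z_{c,s}=a_s,\qquad\sum_{c_i=2}z_{c,s}=b_s\qquad(s=1,\dots,r).$$
They all vanish at the positions $(c,s)$ with $c_i=0$ and $a_s=0$, and at those
with $c_i=2$ and $b_s=0$. Discard these positions and, for each $c$, renumber
the remaining values of $s$ increasingly. The equations become the same
equations for $\bar\ba$ and $\bar\bb$. Since positions are compared first by
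$c$, the renumbering preserves their order. It therefore changes neither the
lexicographic order on $T'_A$ nor the ordered list of tensor factors of
$S^z(E)$. Finally, the restriction maps and the maps \eqref{expansion} combine
only positions with the same $s$ and the same $c_i$, so they are unchanged as
well. This proves the claim, and we set $\Gamma_i(\bar\ba,\bar\bb)=\Gamma$.

If $\bb=0$, the remaining positions are those with $c_i=0$. On forgetting the
coordinate $c_i$, the data become those which define
$\Theta_{\bk}(\partial_i^0E)$, with $z_1$ in the role of $z_0$. If $\ba=0$, we
obtain $\Theta_{\bk}(\partial_i^2E)$ in the same way.
\end{proof}

\subsection{The morphism $\Psi^k$}

\begin{proposition}\label{chain}
For every $k\geq1$, the map
$$\Theta^k=\sum_{\bk\models k}\varepsilon(\bk)\,\Theta_{\bk}\colon
\Z C_*(\cP)\longrightarrow\wZ C_*(\cP)$$
commutes with the differentials.
\end{proposition}
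\begin{proof}
Lemmas \ref{faces01}, \ref{degenerate} and \ref{faces2} give
$$d\Theta_{\bk}(E)=\sum_{i=1}^n(-1)^i\Big(
\sum_{\ba+\bb=\bk}\Gamma_i(\bar\ba,\bar\bb)-\Theta_{\bk}(\partial_i^1E)\Big).$$
Multiply by $\varepsilon(\bk)$, sum over $\bk$, and apply Lemma \ref{newton}(i)
to each $\Gamma_i$. The result is
\[
d\Theta^k(E)=\sum_{i=1}^n(-1)^i\big(\Theta^k(\partial_i^0E)
+\Theta^k(\partial_i^2E)-\Theta^k(\partial_i^1E)\big)=\Theta^k(dE).\qedhere
\]
\end{proof}

We now pass to a scheme $X$. For $q\geq0$, let $\cP_q(X)$ be the exact category
of strings of isomorphisms $V_0\to\dots\to V_q$ in $\cP(X)$. These form a
simplicial exact category with $\cP_0(X)=\cP(X)$. A cube in $\cP_q(X)$ is a
string of isomorphisms of cubes in $\cP(X)$.

By Lemma \ref{independent} and \S\ref{bundles}, the cubes $C_{\bz}(E)$ are
defined for cubes $E$ in $\cP_q(X)$. The maps induced on their vertices by
isomorphisms and by base change are restrictions of the maps induced on the
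modules $S^z(E)$. Every equality of non-zero vertices in Lemmas \ref{faces01},
\ref{degenerate} and \ref{faces2} is an equality of submodules of one and the
same tensor product of symmetric powers of vertices of $E$, so it respects
these maps. Hence Proposition \ref{chain} holds for $\cP_q(X)$. With Lemma
\ref{normalized}, this proves the following.

\begin{corollary}\label{endo}
For every scheme $X$ and every $k\geq1$, the composite
$$\Psi^k\colon NC_*(X)\hookrightarrow\Z C_*(X)\xrightarrow{\ \Theta^k\ }
\wZ C_*(X)\cong NC_*(X)$$
is a chain morphism which commutes with pull-backs. The same formula defines an
endomorphism $\Psi^k$ of the simplicial chain complex $NC_*(\cP_\cdot(X))$,
given on $0$-cubes by $\sum_{\bk\models k}\varepsilon(\bk)S^{\bk}$. \qed
\end{corollary}

\section{The induced operations on rational K-theory}

By Theorem \ref{mccarthy}, $\Psi^k$ induces an endomorphism of
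$K_n(X)\otimes\Q$, which we also denote by $\Psi^k$. It remains to identify it.

\subsection{The operations of Gillet and Soul\'e}
Let $X$ be noetherian and of finite Krull dimension. A \emph{space} is a
simplicial presheaf on the small Zariski site of $X$, weak equivalences are
defined on stalks, and $[Y,Y']$ is the set of unpointed morphisms in the
homotopy category. For a pointed space $Y$, we write $H^{-n}(X,Y)$ for $\pi_n$
of the global sections of a fibrant replacement.

Let $W$ be the space $U\mapsto\operatorname{diag}S_\cdot\cP_\cdot(U)$, and let
$I$ be the nerve of the groupoid of vector bundles, so that $I_q$ is the set of
objects of $\cP_q$. The inclusion $S_\cdot\cP(U)\to W(U)$ is a weak equivalence,
and the $1$-skeleton in the direction of $S_\cdot$ gives the canonical map
$\iota\colon I\to\Omega W$ (see \cite[\S\S1.3--1.4]{Waldhausen}).

Let $R_{\Z}(GL_N)$ be the representation ring of the group scheme $GL_N$ over
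$\Z$, and let $\id_N$ be the standard representation. For $a\in\Z$ put
$\rho_{a,N}=\id_N-N+a$. Elements of this ring are determined by their
characters \cite{Serre}. Hence, by Lemma \ref{newton}(ii), its Adams operation
is given on a representation $\rho$ by
\begin{equation}\label{rep}
\psi^k\rho=\sum_{\bk\models k}\varepsilon(\bk)S^{\bk}\rho.
\end{equation}

Put $\K^N=\Z\times\Z_\infty BGL_N$ and $\K=\Z\times\Z_\infty BGL$, where
$\Z_\infty$ is the Bousfield--Kan completion. The construction of
\cite[\S\S3--4]{GS}, reviewed in \cite[\S\S2, 4]{FeliuUniq}, is as follows.
\begin{enumerate}[(a)]
\item A representation $\rho$ defines a map $B\rho\colon BGL_N\to I$. The rule
$[\rho]=\iota\circ B\rho$ extends to a group morphism
$R_{\Z}(GL_N)\to[BGL_N,\Omega W]$.
\item The map $\Z\times BGL\to\K$ is a homology isomorphism on stalks. There is
a weak equivalence $\K\simeq\Omega W$ which restricts to $[\rho_{a,N}]$ on
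$\{a\}\times BGL_N$. We use it to identify these two spaces. It gives a map
$$\gamma\colon K_n(X)\longrightarrow H^{-n}(X,\K).$$
\item For each open $U\subseteq X$ one has
$H^{-n}(U,\K)=\varinjlim_NH^{-n}(U,\K^N)$ \cite[Proposition 5]{GS}.
\item The Adams operation $\psi^k_{GS}$ on $H^{-n}(X,\K)$ is induced, through
(c), by pointed morphisms $\psi^k_N\colon\K^N\to\K$ in the homotopy category.
They are compatible as $N$ varies, and $\psi^k_N$ restricts to
$[\psi^k\rho_{a,N}]$ on $\{a\}\times BGL_N$.
\end{enumerate}

\subsection{The comparison}

\begin{theorem}\label{main}
Let $X$ be a noetherian scheme of finite Krull dimension. For all $k\geq1$ and
$n\geq0$,
$$\gamma\circ\Psi^k=\psi^k_{GS}\circ\gamma\colon\
K_n(X)\otimes\Q\longrightarrow H^{-n}(X,\K)\otimes\Q.$$
\end{theorem}
\begin{proof}
For $U\subseteq X$ open, let $L(U)$ be the simple complex associated to
$$NC_*(\cP_\cdot(U))\otimes\Q\cong\wZ C_*(\cP_\cdot(U))\otimes\Q.$$
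By Corollary \ref{endo}, $\Psi^k$ acts on the complex of presheaves $L$. All the
simplicial operators of $\cP_\cdot(U)$ are exact equivalences. So by Theorem
\ref{mccarthy}, the inclusion $NC_*(U)\otimes\Q\to L(U)$ of the part $q=0$ is a
quasi-isomorphism. It commutes with $\Psi^k$.

Let $\cK$ be the Dold--Kan functor. The morphisms $\Cub$ of the categories
$\cP_q(U)$ define a pointed map $W\to\cK(L[1])$. Taking loops, we obtain
$$\eta\colon\K\simeq\Omega W\longrightarrow\cK(L).$$
On $\pi_n(\Omega W(U))=K_n(U)$ this is the map of Theorem \ref{mccarthy}, up to
a sign depending only on $n$. For any space $Y$ we have
$[Y,\cK(L)]=\Hom_D(\Z Y,L)$, where $\Z Y$ is the chain complex of $Y$ and $D$ is
the derived category of abelian sheaves on $X$. Since $\eta$ is a loop map,
composition with $\eta$ is a group morphism $[Y,\K]\to\Hom_D(\Z Y,L)$.

\medskip
\emph{Step 1: representations.}
Since $\Cub$ is the identity on $1$-simplices, the morphism
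$\eta\circ\iota\colon\Z I\to L$ sends a string of $q$ isomorphisms to itself,
seen as a $0$-cube in $\cP_q$. On $0$-cubes, $\Psi^k$ is
$\sum\varepsilon(\bk)S^{\bk}$. By \eqref{rep}, every representation $\rho$
therefore satisfies
\begin{equation}\label{onBGL}
\Psi^k\circ\eta\circ[\rho]=\sum_{\bk\models k}\varepsilon(\bk)\,
\eta\circ[S^{\bk}\rho]=\eta\circ[\psi^k\rho].
\end{equation}
The outer terms are additive in $\rho$, so they agree on all of
$R_{\Z}(GL_N)$.

\medskip
\emph{Step 2: the equality $\Psi^k\eta=\eta\,\psi^k_{GS}$ on $H^{-n}(X,\K)$.}
The compatible morphisms
$\Psi^k\circ\eta|_{\K^N}-\eta\circ\psi_N^k\in\Hom_D(\Z\K^N,L)$ define a map on
hypercohomology
$$\delta\colon\varinjlim_N\HH^{-n}(X,\Z\K^N)\longrightarrow\HH^{-n}(X,L).$$
By (c), the map $\varinjlim\K^N\to\K$ is an isomorphism on homotopy sheaves. By
(b), it follows that $\Z\times BGL\to\varinjlim\K^N$ is a homology isomorphism
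on stalks. On a noetherian space of finite dimension, hypercohomology commutes
with filtered colimits. Hence the source of $\delta$ is generated by the images
of the groups $\HH^{-n}(X,\Z(\{a\}\times BGL_N))$. On these $\delta$ vanishes,
by (b), (d) and \eqref{onBGL} for $\rho_{a,N}$. So $\delta=0$.

Now any $x\in H^{-n}(X,\K)$ comes from some $H^{-n}(X,\K^N)$, and the value of
$\delta$ on the Hurewicz image of such a lift is
$\Psi^k\eta(x)-\eta\,\psi^k_{GS}(x)$. This proves the equality.

\medskip
\emph{Step 3: conclusion.}
Consider the Brown--Gersten spectral sequences \cite{BG} of $W$ and of
$\cK(L[1])$. Their $E_2$-terms are the cohomology groups $H^p$, for
$0\leq p\leq\dim X$, of the homotopy sheaves. By Theorem \ref{mccarthy}, and
because cohomology commutes with $\otimes\,\Q$, the map between the $E_2$-terms
becomes an isomorphism after tensoring with $\Q$. Looking at the abutments in
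homotopy degree $n+1\geq1$, we see that
$$\eta\colon H^{-n}(X,\K)\otimes\Q\longrightarrow\HH^{-n}(X,L)$$
is injective. The composite $\eta\gamma$ is, up to sign, the natural map
$K_n(X)\otimes\Q\cong H_n(L(X))\to\HH^{-n}(X,L)$, so it commutes with $\Psi^k$.
By Step 2,
$$\eta\gamma\,\Psi^k=\Psi^k\eta\gamma=\eta\,\psi^k_{GS}\gamma,$$
and we may cancel $\eta$.
\end{proof}

\subsection{Regular schemes}
We finish by deducing \cite[Corollary 4.1 and Theorem 4.2]{Feliu}, with the
target complex used there. Let $\square=\mathbb{P}^1\setminus\{1\}\cong
\mathbb{A}^1$. Denote by $\sigma_i$ the pull-back along the projection
$X\times\square^m\to X\times\square^{m-1}$ which forgets the $i$-th coordinate,
and by $\delta_i^0$, $\delta_i^1$ the restrictions to the loci where this
coordinate is $0$, $\infty$. Then $NC_*^{\widetilde\square}(X)$ is the simple
complex of the double complex with columns
$$NC_*(X\times\square^m)\Big/\sum_{i=1}^m\sigma_iNC_*(X\times\square^{m-1}),
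\qquad m\geq0,$$
and second differential $\sum(-1)^{i+j}\delta_i^j$. Its column $m=0$ is the
subcomplex $NC_*(X)$.

\begin{corollary}[Feliu's theorem]\label{feliu}
For every $k\geq1$, the composite
$$NC_*(X)\xrightarrow{\ \Psi^k\ }NC_*(X)\hookrightarrow
NC_*^{\widetilde\square}(X)$$
is a chain morphism, natural in $X$. If $X$ is regular and noetherian, the
inclusion is an isomorphism on rational homology, so the composite induces an
endomorphism of $K_n(X)\otimes\Q$ for each $n\geq0$. If moreover $X$ has finite
Krull dimension, this endomorphism is the $k$-th Adams operation of Gillet and
Soul\'e.
\end{corollary}
\begin{proof}
The first assertion is Corollary \ref{endo}. The $\sigma_i\delta_i^0$ are
commuting idempotents of the complex $NC_*(X\times\square^m)$, so the $m$-th
column is isomorphic to the image of the projector
$\prod_i(1-\sigma_i\delta_i^0)$. For $X$ regular and noetherian, each
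$\sigma_i\delta_i^0$ is the identity on rational homology, by Theorem
\ref{mccarthy} and the homotopy invariance of $K$-theory \cite[\S7]{Quillen}.
The columns with $m>0$ are thus rationally acyclic, which proves the second
assertion. If $X$ is also finite dimensional, then $\gamma$ is the isomorphism
through which $\psi^k_{GS}$ is regarded as an operation on $K_n(X)$
\cite[Proposition 5]{GS}, and Theorem \ref{main} gives the third.
\end{proof}

\begin{remark}
Regularity has entered only through homotopy invariance and the bijectivity of
$\gamma$. These two classical facts, understood with the separation conventions
of \cite[\S7]{Quillen}, are already needed to formulate the theorem of
\cite{Feliu}. Corollary \ref{endo} and Theorem \ref{main} use neither.
\end{remark}

\begin{remark}
The variant of \cite{Feliu} with projective lines is obtained in the same way,
since the homology of its target is also identified with $K$-theory through the
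inclusion of $NC_*(X)$. For regular noetherian schemes of finite dimension, our
operations inherit the usual identities from those of Gillet and Soul\'e. They
also agree with Grayson's, by the comparison of these two constructions in
\cite[\S4]{FeliuUniq}. The chain morphism itself is different from Feliu's, and
we make no claim about its strict compatibility with Bott--Chern forms, which
is the subject of the separate paper \cite{FeliuArith}.
\end{remark}

\end{document}
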